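# A short proof of the intermittency dichotomy for the voter catalyst

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorems of Gärtner, den Hollander and Maillard on the parabolic Anderson model driven by the voter model. Triviality in dimensions $d\le4$ follows from one martingale. All the statements for $d\ge5$ follow from one inequality, which bounds the Lyapunov exponents by their finite-time versions. The second argument needs only strong transience, so it also answers three questions of Maillard, Mountford and Schöpfer.

## 1. The theorem

Let $K(x,y)=K(0,y-x)$ be a random walk kernel whose steps generate $\mathbb Z^d$. In the voter model $\xi_t\in\{0,1\}^{\mathbb Z^d}$, site $y$ copies site $x$ at rate $K(x,y)$. Fix $\rho\in(0,1)$.

For $T<\infty$, let $\mathbb P_T$ be the law of the voter model started at time $-T$ from the Bernoulli measure $\nu_\rho$. Let $\mathbb P_\infty$ be its law in the equilibrium $\mu_\rho$, which is the weak limit of the law of $\xi_0$ as $T\to\infty$. For $\kappa\ge0$ and $\gamma>0$, let $u$ be the Feynman–Kac solution of
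$$\partial_tu=\kappa\Delta u+\gamma\xi u,\qquad u(\cdot,0)=1,$$
where $\Delta u(x)=\sum_{|y-x|=1}(u(y)-u(x))$. The annealed Lyapunov exponents are
$$\lambda_p(\kappa)=\lim_{t\to\infty}\frac1{pt}\log \mathbb E_T\,u(0,t)^p,\qquad p\in\mathbb N .$$

Put $\psi(\theta)=1-\sum_xK(0,x)e^{i\theta\cdot x}$, and let $d\theta$ be normalized Lebesgue measure on $[-\pi,\pi]^d$. We use two conditions:
$$\text{(L)}\quad\int|\psi|^{-2}\,d\theta=\infty,\qquad\qquad \text{(H)}\quad\int(\operatorname{Re}\psi)^{-2}\,d\theta<\infty .$$

*Condition (L) holds if $d\le4$ and $K$ has zero mean and finite variance*, because then $|\psi(\theta)|\le C|\theta|^2$.

*Condition (H) holds for every $K$ if $d\ge5$.* Indeed, each unit vector is an integer combination of steps, so $|1-e^{i\theta_j}|^2\le C\operatorname{Re}\psi(\theta)$ for each $j$. Hence $\operatorname{Re}\psi(\theta)\ge c|\theta|^2$.

**Theorem.** Let $p\in\mathbb N$, $\gamma>0$ and $\rho\in(0,1)$.

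**(A)** For every $K$, the limit $\lambda_p(\kappa)$ exists and does not depend on $T\in[0,\infty]$. It satisfies $\rho\gamma<\lambda_p(\kappa)\le\gamma$, and it is Lipschitz in $\kappa$ on $[\delta,\infty)$ for every $\delta>0$.

**(B)** Under (L), $\lambda_p(\kappa)=\gamma$ for all $\kappa\ge0$.

**(C)** Under (H):

- (a) $\lambda_p(\kappa)\to\lambda_p(0)$ as $\kappa\downarrow0$.
- (b) $\lambda_p(\kappa)\to\rho\gamma$ as $\kappa\to\infty$.
- (c) There is $\kappa_0>0$ such that $p\mapsto\lambda_p(\kappa)$ is strictly increasing for every $\kappa\in[0,\kappa_0)$.
- (d) $\lambda_p(\kappa)<\gamma$ for all $\kappa\ge0$.

### Previous results

Gärtner, den Hollander and Maillard [GHM, Theorems 1.3–1.5] proved (A), part (B) for $d\le4$, and (C)(a)–(c) for $d\ge5$. They assumed zero mean and finite variance in (B) and (c). The theorem above therefore contains all three of their main theorems.

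Their proofs of (B) and (c) import two results of Bramson, Cox and Griffeath [BCG], extended to finite-variance kernels through [BCL]. These are an estimate for coalescing walks with a source, and a large deviation bound for occupation times. Their proof of (a) and (b) uses a block estimate with good and bad walks, gaps between blocks, truncation and thinning of a Poisson process, a change of density, and five successive limits.

Maillard, Mountford and Schöpfer [MMS] proved (B) and (d) for symmetric kernels, and (d) for $d\ge5$ with zero mean and finite variance. Their proof of (d) uses space-time coarse-graining. They list (a), (b) and (c) for strongly transient kernels as open [MMS, Section 1.4].

### What is new

1. **Part (B) needs no coalescence estimate.** A martingale shows that the origin can change its opinion rarely at subexponential cost. The only analytic input is Plancherel's identity, and the critical dimension $d=4$ needs no special treatment.
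2. **Part (C) follows from one inequality**, the Proposition in Section 5. Its proof computes the compensator of the number of late coalescences. This replaces both the block estimate of [GHM] and the large deviation bound of [BCG].
3. **The hypotheses are weaker.** Condition (H) is strong transience of the symmetrized kernel, so the three questions of [MMS] are answered. In particular, (c) needs no moment assumption.

Several ideas come from [GHM]: releasing coalescing walks at Poisson times, superadditivity, confinement to a box, and comparing with independent time blocks through Hölder's inequality after conditioning on later-born walks. Section 3 is a compressed form of their argument. Resolvent martingales are a standard device, as in [KV].

Besides the Feynman–Kac formula and the graphical construction of the voter model [L], we use two textbook facts.

- **Stochastic exponential** [JS, Section I.4f]. Let $M$ be a martingale of finite variation with $M_0=0$ and jumps $\Delta M\ge-1$. Then
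$$\exp\Big(M_t-\sum_{s\le t}\Delta M_s\Big)\prod_{s\le t}(1+\Delta M_s)$$
is a nonnegative local martingale. Its mean is therefore at most $1$, and equals $1$ if it is bounded on bounded time intervals.
- **Campbell's formula.** For a Poisson process of intensity $\mu$ and $\phi\ge0$, we have $\mathbb E\exp\sum_z\phi(z)=\exp\int(e^\phi-1)\,d\mu$, where the sum is over its points.

## 2. Duality

For each pair $x,y$, place arrows from $y$ to $x$ at Poisson times of rate $K(x,y)$. Walks that follow the arrows jump at rate $1$, are independent until they meet, and then coalesce. The law $q_s$ of the displacement of one walk in time $s$ has Fourier transform $e^{-s\psi}$.

For a finite set $A\subset\mathbb Z^d\times[0,t]$, start a walk at each point of $A$. Let $N_t(A)$ be the number of sites they occupy at time $t$. It is nonincreasing in $t$, and we write $N_\infty(A)$ for its limit.

Take independent Bernoulli($\rho$) colours on $\mathbb Z^d$. For $T<\infty$, define $\xi_{t-s}(x)$ to be the colour of the site reached at time $t+T$ by the walk started at $(x,s)$. This is the graphical construction of $\mathbb P_T$ on $[0,t]$. It gives
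$$\mathbb P_T\big(\xi_{t-s}(x)=1\text{ for all }(x,s)\in A\big)=\mathbb E\,\rho^{N_{t+T}(A)} .$$
Letting $T\to\infty$ extends this to $T=\infty$.

Let $X=(X_1,\dots,X_p)$ be independent simple random walks from $0$ with generator $\kappa\Delta$. On each path, independently, mark the points $(X_i(s),s)$ at Poisson times of rate $\gamma$. Let $\Pi_I$ be the set of marked points with time in $I$.

Given $\xi$ and $X$, the exponential below is the probability that every marked point has opinion $1$. The Feynman–Kac formula therefore gives
$$
\begin{aligned}
m_T(t):=e^{-p\gamma t}\,\mathbb E_T\,u(0,t)^p
&=\mathbb E_T\exp\Big(-\gamma\sum_{i=1}^p\int_0^t\big(1-\xi_{t-s}(X_i(s))\big)\,ds\Big)\\
&=\mathbb E\,\rho^{N_{t+T}(\Pi_{(0,t]})}.
\end{aligned}\tag{1}
$$
The last equality also holds with $X$ replaced by any fixed paths. Note that $e^{-p\gamma t}\le m_0(t)\le m_T(t)\le m_\infty(t)\le1$. We write
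$$\Lambda_p(t;\kappa)=\gamma+\frac1{pt}\log m_0(t)\in[0,\gamma].$$

**Merging.** The coalescing system started from a disjoint union $A\cup B$ can be built from independent systems started from $A$ and from $B$. Let each walk from $A$ run until it first meets a walk from $B$, and follow that walk afterwards. This amounts to using the arrows of the $B$-system at the sites it currently occupies, and those of the $A$-system elsewhere. The choice is predictable, so the resulting arrows have the correct law.

Merging creates no new occupied sites. Hence
$$\mathbb E\,\rho^{N_t(A\cup B)}\ge\mathbb E\,\rho^{N_t(A)}\;\mathbb E\,\rho^{N_t(B)}.\tag{2}$$

## 3. Proof of (A)

**Existence and independence of $T$.** Put $\ell=\liminf_{t\to\infty} t^{-1}\log m_0(t)\in[-p\gamma,0]$, and for $L>0$ put
$$b_T(L)=\mathbb E\big[\rho^{N_{L+T}(\Pi_{(0,L]})};\ X_1(L)=\dots=X_p(L)\big].$$
Let $T<\infty$, $t\ge T$ and $n=\lfloor(t-T)/L\rfloor$. Cut $(0,t]$ into the blocks $I_j=((j-1)L,jL]$, $j\le n$, and a remainder of length less than $L+T$.

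Apply (2) to the marked points in these intervals, and use $N_t\le N_{jL+T}$ for block $j$. Then restrict to the event that the $X_i$ coincide at the end of each block and the remainder has no marked point. This gives
$$m_0(t)\ge b_T(L)^n\,e^{-p\gamma(L+T)}.$$
Let $t\to\infty$ and then $T\to\infty$ to obtain
$$b_\infty(L)\le e^{\ell L}.\tag{3}$$

Write $e^{-\gamma L}u(0,L)=\sum_xw(x)$, where $w(x)$ is the contribution of Feynman–Kac paths ending at $x$. Then $w(x)\le\mathbb P(X_1(L)=x)$ and $\sum_x\mathbb E_\infty w(x)^p=b_\infty(L)$. By Minkowski's inequality and (3),
$$m_\infty(L)^{1/p}\le(2L^2+1)^d\,e^{\ell L/p}+\mathbb P\big(\|X_1(L)\|_\infty>L^2\big).$$
The last term is at most $e^{-L^2+O(L)}$ by the Poisson tail bound. So $\limsup_{L\to\infty} L^{-1}\log m_\infty(L)\le\ell$. Since $m_0\le m_T\le m_\infty$, the exponent exists for every $T$ and equals $\gamma+\ell/p\le\gamma$.

**The strict lower bound.** By Jensen's inequality $\lambda_p\ge\lambda_1$, so take $p=1$. Then $b_\infty=m_\infty$. Since coalescence has positive probability, (3) gives
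$$e^{\lambda_1-\gamma}\ge m_0(1)>\mathbb E\,\rho^{|\Pi_{(0,1]}|}=e^{\rho\gamma-\gamma}.$$

**Lipschitz continuity.** Condition in (1) on the total number of jumps of $X$. This shows that $e^{2d\kappa pt}m_0(t)$ is an entire power series in $\kappa$ with nonnegative coefficients. Thus $\Lambda_p(t;\kappa)$ is continuous in $\kappa\ge0$, and
$$\lambda_p(\kappa)+2d\kappa\ \text{ is nondecreasing on }[0,\infty)\text{ and convex in }\log\kappa .\tag{4}$$
The right derivative of the convex function $F(z)=\lambda_p(e^z)+2de^z$ lies between $0$ and $F(z+1)-F(z)\le\gamma+4de^z$. So the right derivative of $\lambda_p$ lies in $[-2d,\ 2d+\gamma/\kappa]$. ∎

## 4. Proof of (B)

It suffices to take $p=1$ and $T=0$. Let $J_t(x)$ be the number of opinion changes at $x$ during $[0,t]$.

**Step 1: $\mathbb E_0\,e^{-J_t(0)/2}=e^{-o(t)}$.**

For $\alpha>0$ let $g=\int_0^\infty e^{-\alpha s}q_s\,ds$. By Plancherel's identity, Fatou's lemma and (L),
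$$\|g\|_2^2=\int|\alpha+\psi|^{-2}\,d\theta\to\infty\qquad(\alpha\downarrow0).$$
Put $\varepsilon=1/\|g\|_2$ and $f=\varepsilon g$. Then $0\le f\le1$, $\sum_x f(x)^2=1$ and $\sum_x f(x)<\infty$.

Let $V(\eta)=\sum_xf(x)\eta(x)$, and let $\mathcal G$ be the generator of the voter model. The forward equation for $q_s$ gives $\sum_yg(y)K(x,y)-g(x)=\alpha g(x)-\mathbf 1_{\{x=0\}}$. Since $\alpha\sum_x g(x)=1$,
$$\mathcal GV(\eta)=\sum_{x,y}f(y)K(x,y)\big(\eta(x)-\eta(y)\big)=\varepsilon\Big(\alpha\sum_xg(x)\eta(x)-\eta(0)\Big)\in[-\varepsilon,\varepsilon].$$

The martingale $V(\xi_t)-V(\xi_0)-\int_0^t\mathcal GV(\xi_s)\,ds$ has finite variation because $f$ is summable. Its stochastic exponential is
$$Z_t=\exp\Big(-\int_0^t\mathcal GV(\xi_s)\,ds\Big)\prod_{s\le t}\big(1+V(\xi_s)-V(\xi_{s-})\big).$$

The key point is that the changes at a site $x$ alternate in direction. They contribute alternating factors $1+f(x)$ and $1-f(x)$, whose product is at most
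$$\big(1+f(x)\big)\big(1-f(x)^2\big)^{\lfloor J_t(x)/2\rfloor}\le\exp\Big(f(x)-\tfrac12f(x)^2\big(J_t(x)-1\big)\Big).$$
With $C_\alpha=e^{\|f\|_1+1/2}$, Jensen's inequality for the weights $f(x)^2$ gives
$$0\le Z_t\le C_\alpha e^{\varepsilon t}\exp\Big(-\tfrac12\sum_xf(x)^2J_t(x)\Big)\le C_\alpha e^{\varepsilon t}\sum_xf(x)^2e^{-J_t(x)/2}.$$
In particular $Z$ is bounded on bounded intervals, so it has mean $1$. By translation invariance,
$$1\le C_\alpha e^{\varepsilon t}\,\mathbb E_0\,e^{-J_t(0)/2}.$$
As $\varepsilon$ can be made arbitrarily small, the claim follows.

**Step 2: the case $\kappa=0$.**

Now all marked points lie at the origin. Condition on them and on the arrows, and read their opinions in time order. These are the colours of $N=N_t(\Pi_{(0,t]})$ distinct sites.

Each time a new site appears after the first, its colour is independent of everything read so far. With conditional probability at least $\min(\rho,1-\rho)$ it differs from the preceding opinion, which forces a change of opinion between the two times. Hence
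$$\mathbb E_0\,e^{-J_t(0)/2}\le\mathbb E\,c^{N-1},\qquad c=1-(1-e^{-1/2})\min(\rho,1-\rho)<1 .$$
Choose $k\in\mathbb N$ with $c^k\le\rho$. By (1), Jensen's inequality and Step 1,
$$m_0(t)=\mathbb E\rho^N\ge(\mathbb E\,c^N)^k\ge e^{-o(t)}.$$
So $\lambda_1(0)=\gamma$.

**Step 3: the case $\kappa>0$.**

Let $B=\{x:\|x\|_\infty<R\}$, with $R\in\mathbb N$. Confining the walk to $B$ in (1) gives
$$m_0(t)\ge\mathbb P\big(X_1[0,t]\subset B\big)\;\mathbb E_0\exp\Big(-\gamma\sum_{x\in B}\int_0^t(1-\xi_s(x))\,ds\Big).$$
By (1) for constant paths and (2), the second factor is at least the product of the corresponding $|B|$ one-site expectations. By Step 2 it is $e^{-o(t)}$.

The Dirichlet eigenfunction $\prod_j\cos(\pi x_j/2R)$ shows that the first factor is at least $\exp\big(-2d\kappa t(1-\cos\frac\pi{2R})\big)$. Let $t\to\infty$ and then $R\to\infty$ to get $\lambda_1(\kappa)\ge\gamma$. ∎

## 5. A uniform finite-time bound

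**Proposition.** Assume (H). For all $p\in\mathbb N$, $\gamma_0<\infty$ and $\varepsilon\in(0,\frac12)$ there is $L_0$ such that
$$\lambda_p(\kappa)\le\Lambda_p(L;\kappa)+3\varepsilon\gamma\qquad\text{for all }L\ge L_0,\ \kappa\ge0,\ 0<\gamma\le\gamma_0 .\tag{5}$$

**Proof.** Let $h(s)=\int e^{-s\operatorname{Re}\psi}\,d\theta$, the return probability of the symmetrized walk, and let $Q(s)=\int_s^\infty h$. Fourier inversion and (H) give
$$\sup_xq_s(x)\le h(s),\qquad\int_0^\infty Q(s)\,ds=\int_0^\infty s\,h(s)\,ds=\int(\operatorname{Re}\psi)^{-2}\,d\theta<\infty .$$
Since $h\le1$, also $Q(0)<\infty$. These are the only estimates on the walk that we use.

*Step 1: independent blocks.* Take $t=nL$ and the blocks $I_j=((j-1)L,jL]$. Put
$$N=N_t(\Pi_{(0,t]}),\qquad N'=\sum_{j=1}^nN_{jL}(\Pi_{I_j}).$$
The $j$th summand uses only the arrows and marked points in $I_j$. Condition on everything up to time $(j-1)L$, and let $x_i=X_i((j-1)L)$. By (1), the conditional mean of $\rho^{N_{jL}(\Pi_{I_j})}$ is $e^{-p\gamma L}\,\mathbb E_0\prod_iu(x_i,L)$. By Hölder's inequality and translation invariance, this is at most $m_0(L)$. Thus
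$$\mathbb E\rho^{N'}\le m_0(L)^n.\tag{6}$$

Label each walk by its birth time $r$; these times are almost surely distinct. Let $\bar r$ be the right endpoint of the block containing $r$. Let $\tau_r$ be the first time that walk $r$ meets a walk born later.

Count each occupied site by its latest-born walk. This gives $N=\#\{r:\tau_r>t\}$ and $N'=\#\{r:\tau_r>\bar r\}$. Call $r$ *late* if $\bar r<\tau_r\le t$. Then
$$N=N'-D,\qquad D=\text{the number of late walks}.$$

*Step 2: the compensator of $D$.* Condition on $X$. By the merging construction, we may add the walks in decreasing order of birth time. Attach an independent free walk $Y^r$ to each marked point. Walk $r$ follows $Y^r$ until it meets a walk already constructed, and follows that walk afterwards.

Let $r$ decrease from $t$ to $0$, revealing each marked point together with the whole of its free walk. Whether a walk is late is then known as soon as it is added. So $D$ is the final value of a counting process whose compensator has final value
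$$A=\gamma\sum_{i=1}^p\int_0^t\pi_i(r)\,dr .$$
Here $\pi_i(r)$ is the probability that a fresh walk started at $(X_i(r),r)$ would be late, given $X$ and the free walks born after $r$. Put $\beta=\rho^{-1/\varepsilon}-1$. The stochastic exponential of $\beta$ times the compensated process gives
$$\mathbb E\big[(1+\beta)^De^{-\beta A}\big]\le1.\tag{7}$$

To bound $\pi_i(r)$, suppose $\tau_r<\infty$, and let $v>r$ be the latest-born walk at the meeting site at time $\tau_r$. Walk $v$ has followed $Y^v$ up to that time, so $\tau_r$ is the first meeting time of $Y^r$ and $Y^v$. At that time $Y^v$ is born, or $Y^v$ jumps, or $Y^r$ jumps.

Given $Y^v$, a meeting at a specified time $s$ of the first two kinds has probability at most $h(s-r)$. Jumps of $Y^r$ onto $Y^v(s)$ occur at mean rate
$$\sum_yq_{s-r}\big(y-X_i(r)\big)\,K\big(Y^v(s),y\big)\le h(s-r).$$
Let $\sigma_v$ be Lebesgue measure on $[v,\infty)$, plus unit masses at $v$ and at the jump times of $Y^v$. For any $a>0$, a late walk has $\bar r-r<a$ or $\tau_r-r>a$. A union bound gives
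$$\pi_i(r)\le\mathbf 1_{\{\bar r-r<a\}}+\sum_{v>r}\int h(s-r)\,\mathbf 1_{\{s-r>a\}}\,\sigma_v(ds).$$
Integrating over $r$, we obtain
$$A\le p\gamma\Big(na+\sum_vW_v\Big),\qquad W_v=\int Q\big(a\vee(s-v)\big)\,\sigma_v(ds).\tag{8}$$

*Step 3: the exponential moment of $A$.* The birth times form a Poisson process of rate $p\gamma$. Each $W_v$ depends only on the rate-one jump clock of $Y^v$. So the $W_v$ are independent marks with a common law, that of a variable $W$, and this law does not depend on $\kappa$, $\gamma$ or $L$.

Put $b=\beta p\gamma_0$. Campbell's formula for the jump clock gives
$$\log\mathbb Ee^{bW}=bQ(a)+\int_0^\infty\Big(bQ(a\vee s)+e^{bQ(a\vee s)}-1\Big)\,ds .$$
This tends to $0$ as $a\to\infty$ by dominated convergence, since $Q$ is bounded, decreasing and integrable. Fix $a$ with $\mathbb Ee^{bW}\le\frac32$, and set $L_0=2\beta a$. For $L\ge L_0$ and $\gamma\le\gamma_0$, (8) and Campbell's formula for the birth times give
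$$\mathbb Ee^{\beta A}\le\exp\Big(p\gamma t\Big[\frac{\beta a}L+\mathbb Ee^{bW}-1\Big]\Big)\le e^{p\gamma t}.\tag{9}$$

*Step 4: Hölder's inequality.* By the choice of $\beta$, and since $\rho^{N'}\le1$,
$$\rho^N=\rho^{N'}(1+\beta)^{\varepsilon D}\le\big(\rho^{N'}\big)^{1-2\varepsilon}\,\big((1+\beta)^De^{-\beta A}\big)^{\varepsilon}\,\big(e^{\beta A}\big)^{\varepsilon}.$$
Hölder's inequality with (6), (7) and (9) yields
$$m_0(t)\le m_0(L)^{n(1-2\varepsilon)}e^{\varepsilon p\gamma t}.$$
Take logarithms, divide by $pt$ and let $n\to\infty$:
$$\lambda_p(\kappa)-\gamma\le(1-2\varepsilon)\big(\Lambda_p(L;\kappa)-\gamma\big)+\varepsilon\gamma .$$
Since $\Lambda_p\ge0$, this implies (5). ∎

## 6. Proof of (C)

The bound (5) lets us take limits in $\kappa$ or $\gamma$ at a fixed time $L$.

**(a)** By (5) and the continuity of $\Lambda_p(L;\cdot)$,
$$\limsup_{\kappa\downarrow0}\lambda_p(\kappa)\le\Lambda_p(L;0)+3\varepsilon\gamma .$$
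Let $L\to\infty$ and then $\varepsilon\downarrow0$, so that the right side tends to $\lambda_p(0)$. In the other direction, (4) gives $\lambda_p(\kappa)\ge\lambda_p(0)-2d\kappa$.

**(b)** Fix $L$ and condition on the finitely many marked times in $(0,L]$ on each path. As $\kappa\to\infty$, the spatial distances between the marked points tend to infinity in probability. The maximal displacement of a coalescing walk up to time $L$ is finite, with a law that does not depend on $\kappa$. So, with probability tending to one, no coalescence occurs by time $L$. By (1),
$$m_0(L)\to\mathbb E\rho^{|\Pi_{(0,L]}|}=e^{-(1-\rho)p\gamma L},$$
that is, $\Lambda_p(L;\kappa)\to\rho\gamma$. Now (5) gives $\limsup_{\kappa\to\infty}\lambda_p(\kappa)\le\rho\gamma$, and (A) gives the reverse bound.

For the last two parts we display the dependence on $\gamma$. The variable $S=\sum_i\int_0^L\xi_{L-s}(X_i(s))\,ds$ lies in $[0,pL]$ and has mean $\rho pL$. So for fixed $L$,
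$$\Lambda_p(L;\kappa)=\frac1{pL}\log\mathbb E_0e^{\gamma S}=\rho\gamma+O(\gamma^2).$$
By (5) and (A),
$$\lim_{\gamma\downarrow0}\lambda_p(\kappa;\gamma)/\gamma=\rho.\tag{10}$$

**(c)** The function
$$\Phi(\gamma)=\lambda_1(0;\gamma)=\lim_{t\to\infty}\frac1t\log\mathbb E_0\exp\Big(\gamma\int_0^t\xi_s(0)\,ds\Big)$$
is convex, with $\Phi(0)=0$ and $\lambda_2(0;\gamma)=\Phi(2\gamma)/2$. If $\lambda_2(0;\gamma)=\lambda_1(0;\gamma)$, then $\Phi$ is linear on $[0,2\gamma]$. Its slope is $\rho$ by (10), which contradicts $\Phi(\gamma)>\rho\gamma$.

Hence $\lambda_2(0)>\lambda_1(0)$. By (a), $\lambda_2(\kappa)>\lambda_1(\kappa)$ on some interval $[0,\kappa_0)$.

By Hölder's inequality, $p\mapsto p\lambda_p(\kappa)$ is convex on $\{0,1,2,\dots\}$, where its value at $0$ is $0$. An equality $\lambda_{p+1}(\kappa)=\lambda_p(\kappa)$ would make it linear on $\{0,\dots,p+1\}$ and force $\lambda_2(\kappa)=\lambda_1(\kappa)$. So $p\mapsto\lambda_p(\kappa)$ is strictly increasing for all $\kappa<\kappa_0$.

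**(d)** By (1), $\lambda_p(\kappa;\gamma)-\gamma$ is nonincreasing in $\gamma$. By (10) it is negative for small $\gamma$. It is therefore negative for every $\gamma>0$. ∎

## References

[BCG] M. Bramson, J. T. Cox and D. Griffeath, Occupation time large deviations of the voter model, *Probab. Theory Related Fields* 77 (1988), 401–413.

[BCL] M. Bramson, J. T. Cox and J.-F. Le Gall, Super-Brownian limits of voter model clusters, *Ann. Probab.* 29 (2001), 1001–1032.

[GHM] J. Gärtner, F. den Hollander and G. Maillard, Intermittency on catalysts: Voter model, *Ann. Probab.* 38 (2010), 2066–2102. arXiv:0908.2907.

[JS] J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.

[KV] C. Kipnis and S. R. S. Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions, *Comm. Math. Phys.* 104 (1986), 1–19.

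[L] T. M. Liggett, *Interacting Particle Systems*, Springer, 1985.

[MMS] G. Maillard, T. Mountford and S. Schöpfer, Parabolic Anderson model with voter catalysts: dichotomy in the behavior of Lyapunov exponents, in *Probability in Complex Physical Systems*, Springer, 2012. arXiv:1010.4869.
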